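\documentclass[10pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\fin{\hfill $\square$}

\title{\textsc{Summation by parts for a random walk\\ in a stratified independent environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Br\'emont's theorem on planar Markov chains in a stratified random environment whose vertical component is Sinai's walk. The theorem places the transition between recurrence and transience at horizontal drifts of size about $\exp(-|n|^{1/2})$. The original argument rests on a general recurrence criterion obtained from continued fractions. Here one summation by parts, applied to three test functions, takes its place.
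\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS subject classifications: 60J10, 60K37.}\\ \textit{Key words and phrases: recurrence, stratified environment, Sinai's walk, characteristic function.}}}

\section{Introduction}

Deciding whether an inhomogeneous planar Markov chain returns to its starting point is difficult, even when the transition laws vary in one direction only. Such layered media go back to the work of Matheron and de Marsily \cite{mama} on porous media, and to the oriented lattices of Campanino and Petritis \cite{cp}. We work with the version of the model due to Br\'emont \cite{jb1,jb2,jb3}.

\medskip
\noindent
To each height $n\in\Z$ attach positive numbers $p_n,q_n,r_n$ of sum one and a probability measure $\mu_n$ on $\Z$. The mean $\varepsilon_n$ of $\mu_n$ is the drift at height $n$. The chain $(X_k,Y_k)_{k\geq0}$ starts from the origin of $\Z^2$ and moves according to
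$$(x,n)\overset{p_n}{\longrightarrow}(x,n+1),\qquad(x,n)\overset{q_n}{\longrightarrow}(x,n-1),\qquad(x,n)\overset{r_n\mu_n(l)}{\longrightarrow}(x+l,n).$$
The following is assumed throughout.

\begin{hyp}
\label{hypo}
For some $\eta>0$ and every $n\in\Z$, the numbers $p_n,q_n,r_n$ are at least $\eta$, the measure $\mu_n$ is carried by $[-1/\eta,1/\eta]$, and $\mu_n(0)\leq1-\eta$. The ratios $(p_n/q_n)_{n\in\Z}$ are i.i.d. and non-constant, with $\E\log(p_0/q_0)=0$.
\end{hyp}

The vertical jumps then form Sinai's walk. The case $p_n=q_n$, where they form a simple random walk, was studied in \cite{cp,DP} and received a full recurrence criterion in \cite{jb1}. In \cite{jb2} the criterion was extended to arbitrary $p_n,q_n$, through a long analysis of a continued fraction. It takes the form of a series involving the inverses of two dispersion functions. The theorem below was deduced in \cite{jb3} from this criterion and from regularity properties of these inverses. We know of no other proof.

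\medskip
Our aim is to prove it directly, using no result of \cite{jb1,jb2,jb3}. Besides standard facts on sums of independent variables, we need only the Chung--Fuchs test and the Kolmogorov--Rogozin inequality, both stated in section 2.

\begin{thm}[\cite{jb3}, theorem 1.3]
\label{main}
$ $

\noindent
i) For almost every $(p_n/q_n)_{n\in\Z}$, the following holds for every choice of the $r_n$ and $\mu_n$. If $\varepsilon_n=O(\exp(-|n|^{1/2+\delta}))$ for some $\delta>0$, the walk is recurrent. If $\varepsilon_n\geq\exp(-|n|^{1/2-\delta})$ for some $\delta>0$ and all large $|n|$, the walk is transient.

\medskip
\noindent
ii) Let the $\varepsilon_n$ be independent random variables, independent of $(p_n,q_n,r_n)_{n\in\Z}$. Suppose that for some $0<\delta<5$, all large $n\in\N$ and all $y\in\R$,
\begin{equation}
\label{spread}
\P\left(|\varepsilon_n-y|\geq\exp(-n^{1/2-\delta})\right)\geq n^{-\delta/5}.
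\end{equation}
Then the walk is transient in almost every environment.
\end{thm}

\noindent
\textit{Remark.} Item $ii)$ spells out two conventions left implicit in \cite{jb3}, whose arXiv version we follow. First, the $r_n$ are not allowed to depend on the drifts. Second, $\delta$ cannot be arbitrarily large: the statement in \cite{jb3} says $\delta>0$, and the proof there is written for $\delta\leq1/2$. Section 4 shows that $ii)$ is false without the first convention, and false for every $\delta>5$. The single value $\delta=5$ is settled neither there nor here. For independent fair orientations of the horizontal lines, $ii)$ is due to Kochler \cite{koch}, as reported in \cite{jb3}.

\bigskip
\noindent
\textit{Remark.} Studying the characteristic function of the first return to the horizontal axis is the approach of \cite{cp,jb1,jb2}. From \cite{jb3} we keep two ideas: recurrence comes from exceptional scales, found with Donsker's theorem, and transience comes from the drifts near the bottom of a valley. What changes is the estimate of the characteristic function, lemma \ref{key}, which uses the usual energy identity and the classical Riccati substitution for second order equations. With this lemma, a single shape of valley gives recurrence. For transience it is enough to inspect a sparse sequence of scales, so that a polynomial anti-concentration bound suffices. Energy estimates at a fixed frequency also appear, in an annealed and variational form, in the work of Bou-Rabee and Peres \cite{BP} on the Manhattan lattice.

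\section{Preliminaries}

The letters $c,C$ denote positive constants which may change from line to line. They may depend on the environment, but not on the frequency $t$, the interval or the scale under consideration. Intervals of heights are intervals of $\Z$.

\begin{defi}
$ $

\noindent
i) Define $(\rho_n)_{n\in\Z}$ by $\rho_0=1$ and $p_n\rho_n=q_n\rho_{n-1}$. Put $V(n)=\log\rho_n$ and $m_n=r_n/(p_n\rho_n)$.

\smallskip
\noindent
ii) For an interval $I=[a,b]$ containing $0$, put
$$R(I)=\sum_{n\in I}\rho_n,\qquad M(I)=\sum_{n\in I}m_n,\qquad\Delta(I)=\sum_{n\in I}m_n\varepsilon_n,\qquad B(I)=\frac1{\rho_{a-1}}+\frac1{\rho_b}.$$
\end{defi}

Both $\rho_n/\rho_{n-1}$ and $m_ne^{V(n)}$ lie in $[\eta,1/\eta]$. The potential $V$ is a two-sided random walk with bounded, centered, non-degenerate steps. We need three classical properties of such a walk, and include their proofs.

\begin{lem}
\label{pot}
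Almost surely:

\smallskip
\noindent
a) $|V(k)-V(l)|\leq C\sqrt{|k-l|\log n}$ for all large $n$ and all $k,l\in[-n,n]$.

\smallskip
\noindent
b) $\max_{0\leq k\leq n}\pm V(\pm k)=n^{1/2+o(1)}$ as $n\to\infty$, for the four choices of signs.

\smallskip
\noindent
c) Along some sequence of integers $n\to\infty$, uniformly in $k\in[-2n,4n]$,
\begin{equation}
\label{vee}
V(k)=\frac{|k-n|-n}{\sqrt n}+o(\sqrt n).
\end{equation}
\end{lem}

\noindent
\textit{Proof of the lemma.}
$a)$ If $C$ is large, Hoeffding's inequality bounds the probability of failure by $2n^{-4}$ for each pair $(k,l)$. Apply Borel--Cantelli.

\smallskip
\noindent
$b)$ The upper bound follows from $a)$. Let $W$ be one of the four walks, $h\geq1$, and $\tau$ the exit time of $W$ from $(-\sqrt n,h)$. Optional stopping gives $\P(W_\tau<0)\leq Ch/\sqrt n$ and $\E\tau\leq Ch\sqrt n$. Hence
$$\P\Big(\max_{k\leq n}W_k<h\Big)\leq\P(W_\tau<0)+\P(\tau>n)\leq Ch/\sqrt n.$$
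Take $h=n^{1/2-\gamma}$ with $\gamma>0$ small, apply Borel--Cantelli along $n=2^j$, and use the monotonicity of the maximum.

\smallskip
\noindent
$c)$ Let $g(s)=|s-1|-1$ and $d_n=\max_{-2n\leq k\leq4n}|V(k)/\sqrt n-g(k/n)|$. Fix $\gamma>0$. Since $g$ is continuous and $g(0)=0$, two-sided Brownian motion stays $\gamma$-close to $g$ on $[-2,4]$ with positive probability. So $\liminf\P(d_n<\gamma)>0$ by Donsker's theorem, and the event $\{\liminf d_n\leq\gamma\}$ has positive probability. It is a tail event, hence almost sure. \fin

\bigskip
From now on we fix a potential with these three properties. By $b)$, $\rho_n$ is unbounded in both directions, so the birth and death chain of vertical jumps is recurrent. By horizontal invariance, the abscissas of the successive visits of $(X_k,Y_k)$ to the axis $\Z\times\{0\}$ form a random walk with i.i.d. steps, which is recurrent exactly when $(X_k,Y_k)$ is. Let $\chi$ be the characteristic function of its step, that is, of $X_k$ at the first $k\geq1$ with $Y_k=0$. Set
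$$\psi(t)=(1-\chi(t))/p_0.$$

\noindent
The Chung--Fuchs test (\cite{CF}; see \cite{dur}, section 4.2) says that, for any fixed $t_0>0$, this walk is recurrent if and only if
$$\sup_{0<s<1}\int_{-t_0}^{t_0}\Re\frac{1}{1-s\chi(t)}\,dt=+\infty.$$
The integrand is non-negative, $\chi(-t)=\overline{\chi(t)}$, and $|1-s\chi|\geq s|1-\chi|$. With Fatou's lemma, this gives the two implications that we use:
\begin{equation}
\label{test}
\int_{0^+}\Re\frac1{\psi(t)}\,dt=+\infty\ \Rightarrow\ \mbox{recurrence},\qquad\quad\int_{0^+}\frac{dt}{|\psi(t)|}<+\infty\ \Rightarrow\ \mbox{transience}.
\end{equation}

\noindent
For a real random variable $\xi$, let $Q(\xi,\lambda)=\sup_y\P(|\xi-y|\leq\lambda)$. The Kolmogorov--Rogozin inequality (\cite{rog}, theorem 1) says that, for independent $\xi_1,\dots,\xi_N$ and $\lambda>0$, with an absolute constant $C$,
\begin{equation}
\label{KR}
Q(\xi_1+\cdots+\xi_N,\lambda)\leq C\Big(\sum_{k=1}^N\big(1-Q(\xi_k,\lambda)\big)\Big)^{-1/2}.
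\end{equation}

\medskip
All the information needed on the walk is contained in the next lemma.

\begin{lem}
\label{key}
Let $0<t\leq\eta$ and let $I=[a,b]$ contain $0$.

\smallskip
\noindent
i) We have $|\psi(t)|\leq C\big(B(I)+t\sum_{n\in I}m_n|\varepsilon_n|+t^2M(I)\big)$.

\smallskip
\noindent
ii) If $R(I)|\psi(t)|\leq1/4$, then $t^2M(I)\leq C\Re\psi(t)$ and $t|\Delta(I)|\leq C\big(|\psi(t)|+B(I)\big)$.
\end{lem}

\noindent
\textit{Proof of the lemma.}
Write $\psi=\psi(t)$, $\hat\mu_n=\sum_le^{itl}\mu_n(l)$ and $w_n=m_n(1-\hat\mu_n)$. Since $|tl|\leq1$ on the support of $\mu_n$ and $\mu_n(0)\leq1-\eta$, Taylor's formula gives
\begin{equation}
\label{taylor}
\Re w_n\geq ct^2m_n,\qquad|w_n+itm_n\varepsilon_n|\leq Ct^2m_n.
\end{equation}
Let $u(n)$ be the expectation of $e^{itX_T}$ for the chain started at $(0,n)$, where $T=\min\{k\geq0:Y_k=0\}$. Then $u(0)=1$ and $|u|\leq1$. Conditioning on the first step,
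$$u(n)-p_nu(n+1)-q_nu(n-1)-r_n\hat\mu_nu(n)=(1-\chi(t))\,1_{\{n=0\}},\qquad n\in\Z.$$
Put $J_n=(u(n)-u(n+1))/\rho_n$, so that $|J_n|\leq2/\rho_n$. After division by $p_n\rho_n=q_n\rho_{n-1}$, the equation reads $J_n-J_{n-1}+w_nu(n)=\psi\,1_{\{n=0\}}$. Multiply it by a function $f$ with $f(0)=1$ and sum by parts over $I$:
\begin{equation}
\label{sbp}
\psi=\sum_{n\in I}w_nu(n)f(n)+\sum_{a\leq n<b}J_n\big(f(n)-f(n+1)\big)+J_bf(b)-J_{a-1}f(a).
\end{equation}
The two boundary terms together have modulus at most $2B(I)\max_I|f|$. We make three choices of $f$.

\medskip
\noindent
\textit{The choice $f=1$} gives $|\psi|\leq\sum_I|w_n|+2B(I)$. With \eqref{taylor}, this is $i)$.

\medskip
\noindent
\textit{The choice $f=\bar u$.} Use \eqref{sbp} on intervals that increase to $\Z$ and along which $B\to0$. They exist because $\rho_n$ is unbounded in both directions. Taking real parts,
\begin{equation}
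\label{energy}
\Re\psi=\sum_{n\in\Z}|u(n)|^2\Re w_n+\sum_{n\in\Z}\rho_n|J_n|^2.
\end{equation}
Suppose now that $R(I)|\psi|\leq1/4$. For $n\in I$, the Cauchy--Schwarz inequality gives
$$|u(n)-1|\leq\sum_{k\in I}\rho_k|J_k|\leq\sqrt{R(I)\Re\psi}\leq1/2.$$
So $|u|\geq1/2$ on $I$, and \eqref{taylor} and \eqref{energy} yield $t^2M(I)\leq C\Re\psi$.

\medskip
\noindent
\textit{The choice $f=1/u$} is now allowed, and removes $u$ from the first sum in \eqref{sbp}. The general term of the second sum is $-\rho_nJ_n^2/(u(n)u(n+1))$, so by \eqref{energy} that sum has modulus at most $4\Re\psi$. Therefore
$$\Big|\sum_{n\in I}w_n\Big|\leq5|\psi|+4B(I).$$
By \eqref{taylor}, the left side differs from $t|\Delta(I)|$ by at most $Ct^2M(I)\leq C|\psi|$. This proves $ii)$. \fin

\section{Proof of the results}

\noindent
- \textit{Proof of theorem \ref{main} i), recurrence.} By lemma \ref{pot} $a)$, $m_n\leq\exp(|n|^{1/2+o(1)})$. The assumption on the drifts thus gives $\sum_{n\in\Z}m_n|\varepsilon_n|<\infty$, which is all we use.

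\medskip
\noindent
Take $n$ large in the sequence of lemma \ref{pot} $c)$. Let $I=[-2n,4n]$, $I'=[0,2n]$ and $M=M(I')$. The profile in \eqref{vee} is non-positive on $I'$, where its minimum is $-\sqrt n$. It is positive on $I\setminus I'$, and equal to $2\sqrt n$ at both ends of $I$. Consequently
$$M=e^{(1+o(1))\sqrt n},\qquad R(I')\leq e^{o(\sqrt n)},\qquad M(I)\leq M+e^{o(\sqrt n)}\leq2M,\qquad B(I)\leq1/M.$$
Let $1/(2M)\leq t\leq1/M$. Lemma \ref{key} $i)$, applied to $I$, gives $|\psi(t)|\leq C/M$. In particular $R(I')|\psi(t)|\leq1/4$, and lemma \ref{key} $ii)$, applied to $I'$, gives $\Re\psi(t)\geq c/M$. Hence
$$\int_{1/(2M)}^{1/M}\Re\frac1{\psi(t)}\,dt=\int_{1/(2M)}^{1/M}\frac{\Re\psi(t)}{|\psi(t)|^2}\,dt\geq c.$$
This holds for arbitrarily large $M$, so the first integral in \eqref{test} diverges. \fin

\bigskip
The two transience statements share a preparation. For $h>0$, let $I_h$ be the largest interval containing $0$ on which $V<h$. Let $z=z(h)$ be the first point where $V$ attains its minimum over $I_h\cap\N$. By lemma \ref{pot} $b)$, as $h\to\infty$, both ends of $I_h$ are at distance $h^{2+o(1)}$ from $0$, and $V(z)=-h^{1+o(1)}$. Since $z\in I_h$ and $|V(z)|\leq z^{1/2+o(1)}$, we also have $z=h^{2+o(1)}$.

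\medskip
\noindent
Fix $0<\beta<1$ and let $L_h=[z-h^{2\beta},z]\cap\Z$, which is contained in $I_h$ for large $h$. By lemma \ref{pot} $a)$, $V$ varies by at most $h^{\beta+o(1)}$ on $L_h$. So, for any fixed $\delta>0$ and uniformly in $n\in L_h$,
\begin{equation}
\label{bottom}
n=h^{2+o(1)}\qquad\mbox{and}\qquad m_n\exp(-n^{1/2-\delta})=\exp(h^{1+o(1)}).
\end{equation}

\begin{lem}
\label{trans}
Let $A\geq2$, $h_j=j^A$ and $\lambda_j=\exp(j^{A-1/2})$. If $|\Delta(I_{h_j})|>\lambda_j$ for all large $j$, the walk is transient.
\end{lem}

\noindent
\textit{Proof of the lemma.}
By construction, $B(I_h)\leq Ce^{-h}$ and $R(I_h)\leq h^{2+o(1)}e^h$. We claim that for large $j$,
$$|\psi(t)|\geq h_j^{-3}e^{-h_j}\qquad\mbox{whenever }e^{-h_{j+2}}\leq t\leq e^{-h_{j+1}}.$$
Otherwise lemma \ref{key} $ii)$ applies to $I_{h_j}$ and gives $e^{-h_{j+2}}\lambda_j\leq Ce^{-h_j}$. This is impossible for large $j$, because $h_{j+2}-h_j=O(j^{A-1})$. The integral of $1/|\psi|$ over this range of $t$ is therefore at most $h_j^3e^{h_j-h_{j+1}}\leq j^{3A}e^{-2j}$. These bounds are summable, and \eqref{test} gives transience. \fin

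\bigskip
\noindent
Note that $\lambda_j=\exp(h_j^{1-1/(2A)})$. Hence \eqref{bottom} shows that, for large $j$,
\begin{equation}
\label{big}
m_n\exp(-n^{1/2-\delta})>2\lambda_j\qquad\mbox{for all }n\in L_{h_j}.
\end{equation}

\medskip
\noindent
- \textit{Proof of theorem \ref{main} i), transience.} Take $A=2$ and $\beta=1/2$. Only finitely many $\varepsilon_n$ are negative. With $z=z(h_j)$, \eqref{big} gives $\Delta(I_{h_j})\geq m_z\varepsilon_z-C>\lambda_j$ for large $j$. Apply lemma \ref{trans}. \fin

\bigskip
\noindent
- \textit{Proof of theorem \ref{main} ii).} Choose $\beta\in(\delta/5,1)$, and then $A\geq2$ with $A(\beta-\delta/5)>1$. Condition on $(p_n,q_n,r_n)_{n\in\Z}$. The intervals $I_h$, $L_h$ and the weights $m_n$ are then fixed, and $\Delta(I_{h_j})$ is a sum of the independent variables $m_n\varepsilon_n$. For large $j$ and $n\in L_{h_j}$, it follows from \eqref{spread}, \eqref{bottom} and \eqref{big} that
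$$1-Q(m_n\varepsilon_n,\lambda_j)\geq n^{-\delta/5}=h_j^{-2\delta/5+o(1)}.$$
There are at least $h_j^{2\beta}$ such sites, so \eqref{KR} gives
$$\P\big(|\Delta(I_{h_j})|\leq\lambda_j\big)\leq h_j^{-(\beta-\delta/5)+o(1)}=j^{-A(\beta-\delta/5)+o(1)}.$$
This is summable in $j$. By Borel--Cantelli, the assumption of lemma \ref{trans} holds almost surely. \fin

\section{Concluding remarks}

The proof is complete, and nothing above depends on this section. The first two remarks justify the conventions in theorem \ref{main} $ii)$.

\medskip
\noindent
$i)$ \textit{The statement fails for $\delta>5$.} Independently for each $n\geq1$, let $\mu_n$ be the point mass at $2$ with probability $n^{-\delta/5}$. In all other cases, including $n\leq0$, let $\mu_n$ be uniform on $\{-1,1\}$. An open interval of radius at most $1$ cannot contain both $0$ and $2$, so \eqref{spread} holds for large $n$. But almost surely only finitely many drifts are non-zero, and the walk is recurrent by theorem \ref{main} $i)$.

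\medskip
\noindent
$ii)$ \textit{The statement fails if $r_n$ may depend on $\varepsilon_n$.} Let the $(-1)^n\varepsilon_n$ be i.i.d., uniform on $\{1,3\}$ and independent of the ratios $p_n/q_n$. Let $\mu_n$ be the point mass at $\varepsilon_n$. Then \eqref{spread} holds for every $\delta>0$. Determine $r_n$ by $r_n|\varepsilon_n|=p_n$ for even $n$ and $r_n|\varepsilon_n|=q_n$ for odd $n$. Hypothesis \ref{hypo} holds for a suitable $\eta$, and $m_k\varepsilon_k=-m_{k+1}\varepsilon_{k+1}=1/\rho_k$ for even $k$. On $I=[-2n,4n+1]$, \eqref{energy} and the Cauchy--Schwarz inequality give
$$\Big|\sum_{k\in I}m_k\varepsilon_ku(k)\Big|=\Big|\sum_{k\in I,\ k\ \mathrm{even}}J_k\Big|\leq C\sqrt{M(I)|\psi|}.$$
So \eqref{sbp} with $f=1$ yields $|\psi|\leq C\big(B(I)+t\sqrt{M(I)|\psi|}+t^2M(I)\big)$, that is, $|\psi|\leq C(B(I)+t^2M(I))$. With this bound in place of lemma \ref{key} $i)$, the recurrence proof of section 3 applies unchanged.

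\medskip
\noindent
$iii)$ \textit{Finer conditions.} In the course of the proof of theorem \ref{main} $i)$, two sharper sufficient conditions are obtained in \cite{jb3}. The one for recurrence is $\sum|\varepsilon_n|/\rho_n<\infty$, which is what we used. The one for transience also follows from \eqref{sbp}. Let $K=2(1+1/\eta)$. Let $G_j$ be the interval of those $n$ for which the sum of the $\rho_k$, for $k$ from $0$ to $n$ inclusive, is at most $K^j$. The condition amounts to the following: $\varepsilon_n\geq0$ for large $|n|$, $\Delta(G_j)\to+\infty$, and $\sum_{j\geq j_0}1/\Delta(G_j)<\infty$ for some $j_0$.

\smallskip
\noindent
To see that it implies transience, let $j$ be large and suppose that $|\psi(t)|\leq K^{-j-1}/8$. On each of the two components of $G_{j+1}\setminus G_j$, the $\rho_k$ add up to at least $K^j$. By \eqref{energy}, each component therefore contains a site $k$ with $|J_k|\leq K^{-j}$. Take these two sites as $a-1$ and $b$, so that $R([a,b])|\psi(t)|\leq1/4$. For $f=1/u$ the boundary terms of \eqref{sbp} are at most $4K^{-j}$, and the proof of lemma \ref{key} $ii)$ gives $t\Delta(G_j)\leq t\Delta([a,b])\leq CK^{-j}$. Hence $|\psi(t)|>K^{-j-1}/8$ when $t_j<t\leq\eta$, where $t_j=CK^{-j}/\Delta(G_j)$. The integral of $1/|\psi|$ over $(t_{j+1},t_j]$ is then $O(1/\Delta(G_j))$, and \eqref{test} applies.

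\end{document}
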